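# Graphon games: Optimal convergence rates for sampled network games without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a graphon game predicts the equilibria of a network game sampled from it. For $N$ agents with degrees of order $d$, the optimal error at confidence $1-\delta$ is of order $d^{-1/2}+\sqrt{\log(1/\delta)/N}$. We prove this bound for the Hausdorff distance between the two sets of exact Nash equilibria, for every measurable graphon and every level of sparsity. It holds for all regular games with bounded strategies. These include the games satisfying the contraction condition of Parise and Ozdaglar, and almost every member of an explicit finite dimensional family of perturbations of any other game. We give a matching lower bound and show that regularity cannot be omitted. For unbounded strategies, we locate the sharp degree threshold at which the approximation breaks down.

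## 1. Introduction

A planner who cannot observe a large network may still know the random process that formed it. Graphon games, introduced by Parise and Ozdaglar (2023), turn this knowledge into a prediction: one solves a game with a continuum of agents and assigns to each individual the strategy of her type. The value of the method depends on the accuracy of this prediction.

The main theorem of Parise and Ozdaglar (Theorem 5 of the arXiv version, with its sparse extension) bounds the error, with probability $1-2\delta$ and for large $N$, by a multiple of

$$\sqrt{\frac{\log(N/\delta)}{d}}+\sqrt{\Omega}\left(\frac{\log(N/\delta)}{N}\right)^{1/4}. \tag{1}$$

It assumes that the game is a contraction, that the graphon and payoff parameters are piecewise Lipschitz with $\Omega$ break points, that agents share one compact strategy set, and that $d/\log(N/\delta)\to\infty$. These conditions exclude games with several equilibria and networks with slowly growing degrees. In this paper we cover both situations and find the optimal bound.

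### 1.1. Detailed contributions

First, we reduce any graphon game with strongly concave payoffs and bounded strategies to a finite dimensional Lipschitz equation. We call the game *regular* if the solutions of this equation are nondegenerate. Contractions are regular, and regularity is generic without further smoothness assumptions (Theorem 1).

Second, we prove that in a regular game the sampled and graphon equilibrium sets are within Hausdorff distance

$$C\left(\frac1{\sqrt d}+\sqrt{\frac{\log(1/\delta)}N}\right)$$

with probability $1-\delta$, for all $N$, $d$ and $\delta$ (Theorem 2). The primitives need only be measurable in the type. Under contraction the constant is explicit and independent of the dimension of the strategies. Even without regularity, all sampled equilibria approach the graphon equilibrium set when $d\to\infty$. In the step function distance used for (1), our result removes both factors of $\log N$ (Corollary 1).

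Third, we show that these bounds are optimal jointly in $N$, $d$ and $\delta$ (Theorem 3). For contractions with differentiable best responses on sparse networks, we also find the exact leading constant (Theorem 4).

Finally, we consider contractions with unbounded strategies. Here the rate $d^{-1/2}$ holds above the threshold $d=\gamma\sqrt{2\log N/\log\log N}$, where $\gamma$ bounds the slope of best responses. Below the threshold, sampled equilibria can fail to exist (Theorem 5).

### 1.2. Related literature

Convergence under contraction was extended to stochastic and dynamic games by Carmona et al. (2022) and Neuman and Tuschmann (2025). The latter allow general graphons and bound the error by the square root of a cut norm. Aurell et al. (2022) compare each agent with her own type, as we do, and obtain the rate $\sqrt{\log\log N/N}$ for linear quadratic dynamic games on weighted networks. Dasaratha (2020) treats Katz–Bonacich centrality for superlogarithmic degrees. Bounded degrees call for a different limit, see Neuman and Tuschmann (2026).

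Without contraction, Rokade and Parise (2026) and Otsuka (2025) show that limits of finite equilibria are graphon equilibria, and that graphon equilibria are limits of *approximate* equilibria; see also Lacker and Soret (2023). The closest results on *exact* equilibria are those of Bramburger et al. (2024) and El Kaissi (2026). The former prove persistence of nondegenerate steady states of smooth graphon systems. The latter proves Hausdorff convergence for a repayment game under strict margin and invertibility conditions. These two statements are qualitative. Our contribution is the optimal rate, for generic nonsmooth games and at every sparsity.

Several of our tools have a long history. The reduction is of Lyapunov–Schmidt type, and the genericity argument follows the theory of regular economies (Debreu, 1970; Rader, 1973). Grothendieck's inequality was applied to sparse random graphs by Guédon and Vershynin (2016) and Le et al. (2017). Diverging degrees are known to suffice for mean field limits of diffusions (Oliveira and Reis, 2019). Lemma 4 draws on the spectral theory of sampled kernels (Koltchinskii and Giné, 2000; Rosasco et al., 2010), and Theorem 5 adapts the analysis of high degree vertices in Krivelevich and Sudakov (2003).

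### 1.3. Organization

Section 2 sets out the model and studies regularity. Section 3 contains the main theorem, Section 4 its optimality, and Section 5 the extension to unbounded strategies. Section 6 concludes. Appendix A develops the sampling estimates, and Appendix B contains the remaining proofs.

## 2. Graphon games and sampled network games

### 2.1. Graphon games: The model

A graphon is a symmetric Borel function $W:[0,1]^2\to[0,1]$. Its operator $(\mathbb Wf)(x)=\int_0^1W(x,y)f(y)\,\mathrm dy$ is compact and self-adjoint on $L^2$. Its norm equals its largest eigenvalue, denoted by $\lambda$.

An agent of type $x$ chooses $s\in\mathtt S(x)\subseteq\mathbb R^n$ and receives $U(s,z,\theta(x))$, where $z\in\mathbb R^n$ is her local aggregate.

**Assumption 1 (Payoff).** Each $\mathtt S(x)$ is nonempty, closed and convex. The payoff is continuously differentiable and $\alpha_U$-strongly concave in $s$, and $\nabla_sU$ is $\ell_U$-Lipschitz in $z$, with $\alpha_U,\ell_U>0$. The best response
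$$b(x,z):=\arg\max_{s\in\mathtt S(x)}U(s,z,\theta(x))$$
is Borel in $x$.

Adding the optimality conditions at $z$ and $z'$ gives

$$|b(x,z)-b(x,z')|\le\gamma|z-z'|,\qquad \gamma:=\ell_U/\alpha_U. \tag{2}$$

**Assumption 2 (Strategy sets).** A) $\sup_x|b(x,0)|<\infty$. B) There is $s_{\max}>0$ such that $|s|\le s_{\max}$ for all $x$ and all $s\in\mathtt S(x)$.

**Assumption 3 (Contraction).** $\gamma\lambda<1$.

A *graphon equilibrium* is a square integrable function $\bar s$ with $\bar s(x)=b(x,\mathbb W\bar s(x))$ for every $x$. We write $\mathcal E$ for the set of these equilibria. Under Assumptions 1, 2A) and 3, Banach's theorem gives a unique equilibrium. It is bounded, because $|\mathbb W\bar s(x)|\le\|\bar s\|_{L^2}$.

### 2.2. Sampled network games

Fix $N\ge2$ and $\kappa\in(0,1]$, and put $d:=\kappa N$. Draw independent uniform types $t^1,\dots,t^N\in[0,1]$. Given the types, link each pair $i\ne j$ independently with probability $\kappa W(t^i,t^j)$. Let $P$ be the adjacency matrix and $A:=P/d$.

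Agent $i$ faces the aggregate $(As)^i=\sum_jA_{ij}s^j$. The set of Nash equilibria of the sampled game is therefore

$$\mathcal E_N:=\{s\in(\mathbb R^n)^N:\ s^i=b(t^i,(As)^i)\text{ for all }i\}.$$

Under Assumptions 1 and 2B) it is nonempty by Brouwer's theorem.

Write $f(t):=(f(t^i))_{i\le N}$ and $\|u\|_N^2:=\frac1N\sum_i|u^i|^2$. We measure the prediction error by

$$H_N^+:=\sup_{s\in\mathcal E_N}\inf_{\bar s\in\mathcal E}\|s-\bar s(t)\|_N,\qquad H_N:=\max\Big\{H_N^+,\ \sup_{\bar s\in\mathcal E}\inf_{s\in\mathcal E_N}\|s-\bar s(t)\|_N\Big\}.$$

A small $H_N^+$ means that every sampled equilibrium is predicted. A small Hausdorff distance $H_N$ means that, in addition, every prediction is close to an exact sampled equilibrium.

### 2.3. Regular graphon games

In this subsection Assumptions 1 and 2B) are in force. Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\mathbb W$ with $\gamma|\lambda_k|\ge1$, counted with multiplicity. Since $\sum_k\lambda_k^2\le1$, we have $m\le\gamma^2$. Choose orthonormal eigenfunctions satisfying $\lambda_k\psi_k=\mathbb W\psi_k$ everywhere. For $\xi\in(\mathbb R^n)^m=\mathbb R^{nm}$, define

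$$\Psi\xi:=\sum_{k\le m}\psi_k\xi_k,\qquad \Lambda f:=\Big(\lambda_k\int\psi_kf\Big)_{k\le m},\qquad Q(x,y):=W(x,y)-\sum_{k\le m}\lambda_k\psi_k(x)\psi_k(y).$$

The operator $\mathbb Q$ with kernel $Q$ satisfies $\mathbb W=\Psi\Lambda+\mathbb Q$ and, by compactness, $\gamma\|\mathbb Q\|<1$. Thus the game becomes a contraction once the leading coordinates $\xi$ of the aggregate are held fixed.

**Lemma 1 (Reduction).** *For each $\xi$ there is a unique Borel function $f_\xi$ such that*
$$f_\xi(x)=b\big(x,\Psi\xi(x)+\mathbb Qf_\xi(x)\big)\quad\text{for all }x.$$
*There is $L<\infty$ with $\|f_\xi-f_{\xi'}\|_\infty\le L|\xi-\xi'|$. The map $\xi\mapsto f_\xi$ is a bijection from the zero set of*
$$G(\xi):=\xi-\Lambda f_\xi$$
*onto $\mathcal E$. This zero set is nonempty and compact.*

**Definition 1 (Regularity).** The game is *regular* if $G$ is differentiable, with invertible Jacobian, at each of its zeros.

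The zeros are then isolated, so a regular game has finitely many equilibria. Assumption 3 is exactly the case $m=0$, in which regularity holds trivially.

**Theorem 1 (Genericity).** *For every game satisfying Assumptions 1 and 2B), and Lebesgue almost every $h\in\mathbb R^{nm}$, the game with payoffs $U(s,z+\Psi h(x),\theta(x))$ is regular.*

For the linear quadratic payoff $-\frac12s^2+s(\theta+\alpha z)$, this perturbation simply replaces $\theta$ by $\theta+\alpha\Psi h$. Regularity can also be checked without computing $G$.

**Lemma 2 (Criterion).** *Suppose that, for each $\bar s\in\mathcal E$, the map $b(x,\cdot)$ is differentiable at $\mathbb W\bar s(x)$ for almost every $x$, with Jacobian $D(x)$, and that $v=D\mathbb Wv$ has no nonzero solution in $L^2$. Then the game is regular.*

**Example 1 (Coordination).** Let $W\equiv1$, $\mathtt S=[0,1]$ and $U=-\frac12s^2+s(2z-\frac12)$. The equilibria are the constants $0,\frac12,1$, and the slopes of $G$ at these points are $1,-1,1$. The game is regular.

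## 3. Sampled network games: Convergence analysis

### 3.1. Distance between equilibrium sets

For $\delta\in(0,1)$, set

$$\varepsilon:=\frac1{\sqrt{\kappa N}}+\sqrt{\frac{\log(1/\delta)}N}.$$

To cover games that are not regular, define

$$\omega(r):=\sup\{\operatorname{dist}_{L^2}(f,\mathcal E):\ \|f-b(\cdot,\mathbb Wf)\|_{L^2}\le r\}.$$

**Theorem 2 (Distance).** *Suppose that Assumptions 1 and 2B) hold. There is a constant $C$, depending only on the graphon game, such that the following hold for all $N\ge2$, $\kappa\in(0,1]$ and $\delta\in(0,1)$.*

1. *If the game is regular, then with probability at least $1-\delta$,*
$$H_N\le C\varepsilon.$$
2. *Under Assumption 3, the constant in part 1 can be taken to be*
$$C_0\,\frac{\max\{1,\gamma\}\,s_{\max}}{1-\gamma\lambda},$$
*where $C_0$ is absolute.*
3. *For every game, $\omega(r)\to0$ as $r\to0$, and with probability at least $1-\delta$,*
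$$H_N^+\le C\big(\varepsilon+\omega(C\varepsilon)\big).$$

*Consequently, if $\kappa_NN\to\infty$, then $H_N^+\to0$ almost surely. For regular games, $H_N\to0$ almost surely.*

The proof has three steps. First, a bounded strategy cannot respond strongly to a very large aggregate. It is therefore enough to bound the link noise in a truncated norm, where it is of order $d^{-1/2}$ even when the adjacency matrix does not concentrate. Second, we evaluate the functions $f_\xi$ at the sampled types. Their averages concentrate at rate $N^{-1/2}$ without any continuity in the type. Third, we deduce that the sampled game obeys the equation $G(\xi)=0$ up to an error $O(\varepsilon)$. Brouwer's theorem then gives an exact equilibrium near each nondegenerate zero.

The theorem also holds, with $\kappa=1$, for the network with weights $W(t^i,t^j)$, since the link noise is then absent.

**Example 2 (Strategic substitutes).** Let $U=u(s,\theta)-a\,s\cdot z$ with $a>0$, and let $\lambda_{\min}\le0$ be the bottom of the spectrum of $\mathbb W$. Suppose that $a|\lambda_{\min}|<\alpha_U$, the analogue of the condition in Bramoullé et al. (2014). For $g=b(\cdot,\mathbb Wf)$ and $\bar s\in\mathcal E$, the optimality conditions give, in $L^2$,

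$$\alpha_U\|g-\bar s\|^2\le-a\langle\mathbb W(f-\bar s),g-\bar s\rangle\le a|\lambda_{\min}|\|g-\bar s\|^2+a\|f-g\|\|g-\bar s\|.$$

Hence the equilibrium is unique and $\omega(r)=O(r)$. Part 3 gives $H_N\le C\varepsilon$, however large $\gamma\lambda$ is.

### 3.2. Step function equilibria

The bound (1) uses a different distance. Sort the agents by type, and let $\hat s$ equal the strategy of the $i$-th agent on $[\frac{i-1}N,\frac iN)$. Define $\hat H_N^+$ and $\hat H_N$ as before, using $\|\hat s-\bar s\|_{L^2}$.

**Corollary 1.** *The almost sure statements of Theorem 2 also hold for $\hat H_N^+$ and $\hat H_N$. Suppose further that the game is regular and that its equilibria are Lipschitz on each of $\Omega+1$ intervals partitioning $[0,1]$. Then, for all $N,\kappa,\delta$, with probability at least $1-\delta$,*

$$\hat H_N\le C\left(\varepsilon+\sqrt\Omega\Big(\frac{\log(2/\delta)}N\Big)^{1/4}\right).$$

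The hypotheses behind (1) imply those of the corollary. Indeed, they make $\mathbb W\bar s$ and $\theta$ piecewise Lipschitz, and the best response is a Lipschitz function of these two. The fourth root comes only from the displacement of agents when they are placed on a uniform grid.

## 4. Sampled network games: Optimality

The lower bound holds for a single game that meets all the assumptions of Parise and Ozdaglar.

**Theorem 3 (Lower bound).** *There are a constant $c>0$ and a linear quadratic game on two communities, satisfying Assumptions 1, 2B) and 3, with the following property. For all $N\ge1/c$, $\kappa\in(0,1]$ and $\delta\in(0,c]$, with probability greater than $\delta$,*

$$H_N\ge c\min\{1,\varepsilon\}\qquad\text{and}\qquad \hat H_N\ge c\min\Big\{1,\ \frac1{\sqrt d}+\Big(\frac{\log(1/\delta)}N\Big)^{1/4}\Big\}.$$

In particular, the condition $d\to\infty$ cannot be weakened. The next result shows that the rate $d^{-1/2}$ is attained well beyond this example.

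**Theorem 4 (Leading constant).** *Suppose that Assumptions 1, 2B) and 3 hold, and that $b(x,\cdot)$ is differentiable at $\mathbb W\bar s(x)$ for almost every $x$, with Jacobian $D(x)$. If $\kappa_N\to0$ and $d=\kappa_NN\to\infty$, then*

$$d\,H_N^2\ \longrightarrow\ \sigma^2:=\int_0^1\!\!\int_0^1W(x,y)\,|D(x)\bar s(y)|^2\,\mathrm dx\,\mathrm dy\qquad\text{in probability.}$$

Finally, part 1 of Theorem 2 is false without regularity, even when the graphon equilibrium is unique.

**Example 3 (Failure of regularity).** Let $W\equiv1$, $\kappa=1$, $\mathtt S=[0,1]$ and $U=-\frac12s^2+s(z+\phi(1-z))$. In both cases below, $\gamma\lambda=1$.

If $\phi=0$, every constant in $[0,1]$ is a graphon equilibrium. A sampled equilibrium satisfies $\max_is^i\le\frac{N-1}N\max_is^i$, so it is zero. Thus $H_N=1$ for all $N$.

If $\phi(y)=e^{-1/y}$ for $y>0$ and $\phi(y)=0$ otherwise, the only graphon equilibrium is $\bar s\equiv1$. Let $y_N\in(0,1)$ solve $(N-1)\phi(y_N)=1-y_N$. The constant profile $1-y_N+\phi(y_N)$ has aggregate $1-y_N$ and is a sampled equilibrium. Its distance from $\bar s$ is asymptotic to $1/\log N$.

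## 5. Extension: Unbounded strategy sets

Without Assumption 2B), one agent of unusually high degree can create an explosive feedback loop with her neighbors. Let

$$d_N^*:=\sqrt{\frac{2\log N}{\log\log N}}.$$

**Theorem 5 (Degree threshold).** *Let $d=\kappa_NN$.*

1. *Suppose that Assumptions 1, 2A) and 3 hold and that $\liminf d/d_N^*>\gamma$. With probability tending to one, the sampled game has a unique equilibrium $s$. Moreover, $\sqrt d\,\|s-\bar s(t)\|_N$ is bounded in probability.*
2. *Let $W\equiv p\in(0,1]$, $\mathtt S=[0,\infty)$ and $U=-\frac12s^2+s(1+\gamma z)$, with $\gamma p<1$. If $d\ge1$ and $\limsup d/d_N^*<\gamma$, then with probability tending to one the sampled game has no equilibrium.*

## 6. Conclusion

For generic games with bounded strategies, the graphon game predicts the whole equilibrium set of a sampled network with error of order $d^{-1/2}+\sqrt{\log(1/\delta)/N}$, and this order is optimal. Contraction, continuity in the type and logarithmic degrees are all unnecessary.

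Our analysis retains strong concavity, and it bounds a mean square error rather than the error of each agent. Outside the contraction case, the constant depends on the behavior of $G$ and is not explicit. We have not treated games that have unbounded strategies and also violate contraction.

## Appendices

**Summary of notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|f\|_\infty=\sup_x|f(x)|$. Constants $c,C>0$ may change between occurrences, and "w.h.p." means with probability tending to one. For a kernel $R$, let $R_N$ be the matrix with zero diagonal and off-diagonal entries $R(t^i,t^j)/N$. Put

$$M:=W_N,\qquad X:=P-dM,\qquad [u]_N^2:=\frac1N\sum_i\min\{1,|u^i|^2\},\qquad b(t,y):=(b(t^i,y^i))_{i\le N}.$$

Given the types, the entries of $X$ above the diagonal are independent and centered.

Whenever Assumption 2B) holds, we replace $b(x,z)$ by $b(x,s_{\max}z)/s_{\max}$ and so assume $s_{\max}=1$. With $\bar\gamma:=\max\{1,\gamma\}$, inequality (2) then gives

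$$\|b(t,y+u)-b(t,y')\|_N\le2\bar\gamma\,[u]_N+\gamma\|y-y'\|_N. \tag{3}$$

## Appendix A. Sampling estimates

**Lemma 3 (Link noise).** *Let $d\ge1$. With probability at least $1-e^{-3N}$, every $u\in(\mathbb R^n)^N$ with $\max_j|u^j|\le1$ satisfies*
$$[(A-M)u]_N\le33/\sqrt d.$$

*Proof.* Condition on the types. For $k\in\mathbb Z^N$ with $\max_i|k_i|\le2\sqrt d$ and $\tau\in\{\pm1\}^N$, write

$$Z:=d^{-1/2}\sum_{i,j}X_{ij}k_i\tau_j=\sum_{i<j}c_{ij}X_{ij},\qquad c_{ij}:=d^{-1/2}(k_i\tau_j+k_j\tau_i).$$

We have $|c_{ij}|\le4$ and $\kappa\sum_{i<j}c_{ij}^2\le2|k|^2$. Since $\mathbb Ee^{aX_{ij}}\le e^{\kappa a^2}$ for $|a|\le1$, it follows that $\mathbb Ee^{Z/32}\le e^{|k|^2/512}$. Therefore

$$\Pr\big[Z>|k|^2/8+256N\big]\le e^{-|k|^2/512-8N}.$$

As $\sum_{j\in\mathbb Z}e^{-j^2/512}\le42$, the sum of these probabilities over all $(k,\tau)$ is at most $(84e^{-8})^N\le e^{-3N}$. Assume that none of these events occurs.

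Given $u$, put $y:=Xu/d$, $g^i:=y^i/\max\{1,|y^i|\}$ and $k_i:=\lceil\sqrt d\,|g^i|\rceil\le2\sqrt d$. Grothendieck's inequality states that, for a real matrix $B$ and vectors $v^i,u^j$ in the unit ball of a Hilbert space,

$$\sum_{i,j}B_{ij}\langle v^i,u^j\rangle\le2\max_{\tau,\tau'\in\{\pm1\}^N}\sum_{i,j}B_{ij}\tau_i'\tau_j.$$

Apply it with $B_{ij}=d^{-1/2}k_iX_{ij}$ and $v^i=\sqrt d\,g^i/k_i$, taking $v^i=0$ when $k_i=0$. Since $\langle g^i,y^i\rangle\ge|g^i|^2$ and $|k|^2\le2dN[y]_N^2+2N$, we obtain

$$dN[y]_N^2\le\sum_{i,j}X_{ij}\langle g^i,u^j\rangle\le\frac{|k|^2}4+512N\le\frac{dN[y]_N^2}2+\frac{1025N}2 .$$

Thus $[y]_N^2\le1025/d$. ∎

**Lemma 4 (Sampled kernels).** *Let $R$ be a symmetric Borel kernel with $|R|\le1$, and let $\rho$ be the norm of its operator. With probability at least $1-\delta$,*
$$\|R_N\|\le\rho+3N^{-1/4}+6\sqrt{\log(1/\delta)/N}.$$
*If $R\ge0$, the term $3N^{-1/4}$ can be replaced by $2N^{-1/2}$.*

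*Proof.* Put $r_i:=R(t^i,\cdot)\in L^2$ and $\mu^2:=\mathbb E\|r_1\|_{L^2}^4\le1$. The Gram matrix $\Gamma_{ik}:=\langle r_i,r_k\rangle/N$ has the same norm as $\frac1N\sum_ir_i\otimes r_i$. The mean of the latter is the square of the operator of $R$, and its variance in Hilbert–Schmidt norm is at most $\mu^2/N$. Hence $\mathbb E\|\Gamma\|\le\rho^2+\mu/\sqrt N$.

Next,

$$N(R_N^2-\Gamma)_{ik}=\frac1N\sum_{j\ne i,k}r_i(t^j)r_k(t^j)-\langle r_i,r_k\rangle.$$

Given $t^i,t^k$, this has mean at most $2/N$ in absolute value and variance at most $\frac1N\int r_i^2r_k^2\le\frac1N$. For $i\ne k$, symmetry of $R$ gives $\mathbb E\int r_i^2r_k^2=\mu^2$. Summing over $i,k$ yields $\mathbb E\|R_N^2-\Gamma\|_F^2\le\mu^2/N+5/N^2$, and so

$$\mathbb E\|R_N\|^2\le\rho^2+2\mu/\sqrt N+3/N.$$

In general this gives $\mathbb E\|R_N\|\le\rho+3N^{-1/4}$. If $R\ge0$, then $R^2\le R$ implies $\mu\le\|\int R(\cdot,y)\,\mathrm dy\|_{L^2}\le\rho$, so $\mathbb E\|R_N\|\le\rho+2N^{-1/2}$.

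For the tail we use Theorem 6.7 of Boucheron et al. (2013). It states that if $Z$ is a function of independent variables, $Z_i$ is its infimum over the $i$-th variable, and $\sum_i(Z-Z_i)^2\le V$, then $\Pr[Z>\mathbb EZ+r]\le e^{-r^2/(2V)}$.

Take $Z=\|R_N\|=|v^\top R_Nv|$, with $v$ a maximizing unit vector. Changing $t^i$ changes this quadratic form by at most $4|v_i|/\sqrt N$. We may therefore take $V=16/N$. ∎

**Lemma 5 (Sampled averages).** *Let $(f_\xi)_{\xi\in\Xi}$ be Borel functions indexed by a Euclidean ball, with $\|f_\xi\|_\infty\le1$ and $\|f_\xi-f_{\xi'}\|_\infty\le L|\xi-\xi'|$. Let $\phi$ and $R$ be Borel, with $|\phi|,|R|\le1$. Each of the variables*

$$Y_\phi:=\sup_\xi\Big|\frac1N\sum_j\phi(t^j)f_\xi(t^j)-\int\phi f_\xi\Big|,\qquad Y_R:=\sup_\xi\Big\|R_Nf_\xi(t)-\Big(\int R(t^i,y)f_\xi(y)\,\mathrm dy\Big)_{i}\Big\|_N$$

*is at most $C\sqrt{\log(2/\delta)/N}$ with probability at least $1-\delta$. The constant depends only on $n,L,\Xi$, and is absolute if $\Xi$ is a point.*

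*Proof.* For a single function, a variance computation gives $\mathbb EY_\phi\le N^{-1/2}$. For a family, Hoeffding's inequality shows that each coordinate of the centered average has subgaussian increments at scale $L|\xi-\xi'|/\sqrt N$. A Euclidean ball has a finite entropy integral, so Dudley's bound (Boucheron et al., 2013, Corollary 13.2) gives $\mathbb EY_\phi\le C/\sqrt N$.

Changing one type changes $Y_\phi$ by at most $2/N$. The bounded differences inequality therefore gives $\mathbb E\exp(NY_\phi^2/C)\le2$, uniformly in $\phi$.

Let $Y_i$ be the supremum over $\xi$ of the norm of the $i$-th entry in $Y_R$. Condition on $t^i$ and supply the missing summand using one new independent type. This shows that $Y_i$ is within $1/N$ of a copy of $Y_\phi$ with $\phi=R(t^i,\cdot)$. Thus $\mathbb E\exp(NY_i^2/C)\le2$ after enlarging $C$. Since $Y_R^2\le\frac1N\sum_iY_i^2$, convexity gives the same bound for $Y_R$. Markov's inequality completes the proof. ∎

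The last estimate is needed only for Theorems 4 and 5. We will use the Chernoff bound: a sum of independent Bernoulli variables with mean at most $\mu$ reaches $j\ge\mu$ with probability at most $(e\mu/j)^j$.

**Lemma 6 (High degrees).** *Let $d\to\infty$ and $\Delta_0\ge8d$. Call an agent heavy if her degree exceeds $\Delta_0$. Let $T$ consist of the heavy agents and their neighbors, and obtain $P'$ from $P$ by deleting all links of heavy agents. Then $|T|=o_P(N/d)$, and w.h.p. $\|P'-dM\|\le C\sqrt{\Delta_0}$.*

*Proof.* First, $\mathbb E|T|\le N\sum_{j>8d}(1+j)(e/8)^j=o(N/d)$.

Theorem 2.1 of Le et al. (2017) gives the following for independent links with probabilities at most $d/N$. With probability at least $1-1/N$, deleting the links of any set of at most $10N/d$ vertices leaves a matrix within operator distance $C(\sqrt d+\sqrt{d'})$ of the original expected matrix. Here $d'$ is the largest remaining degree and $C$ is absolute. Apply this conditionally on the types. ∎

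## Appendix B. Omitted proofs

### B.1. Section 2

Bessel's inequality applied to $W(x,\cdot)$ gives $\sum_k\lambda_k^2\psi_k(x)^2\le1$, and hence $\sum_k\psi_k(x)^2\le\gamma^2$. Together with orthonormality, this yields

$$\|\Psi\xi\|_{L^2}=|\xi|,\qquad\|\Psi\xi\|_\infty\le\gamma|\xi|,\qquad|\Lambda f|\le\|f\|_{L^2},\qquad|W-Q|\le\gamma. \tag{4}$$

**Proof of Lemma 1.** The map $f\mapsto b(\cdot,\Psi\xi+\mathbb Qf)$ is a contraction of $L^2$. Its fixed point has a unique version that satisfies the equation everywhere. By (2) and (4),

$$\|f_\xi-f_{\xi'}\|_{L^2}\le\frac{\gamma|\xi-\xi'|}{1-\gamma\|\mathbb Q\|},\qquad \|f_\xi-f_{\xi'}\|_\infty\le\gamma^2|\xi-\xi'|+\gamma(1+\gamma)\|f_\xi-f_{\xi'}\|_{L^2}.$$

This proves the Lipschitz bound. Moreover,

$$\Psi\xi+\mathbb Qf_\xi=\mathbb Wf_\xi+\Psi G(\xi), \tag{5}$$

so every zero of $G$ gives an equilibrium, from which $\xi=\Lambda f_\xi$ is recovered. Conversely, if $\bar s\in\mathcal E$ and $\xi=\Lambda\bar s$, uniqueness gives $\bar s=f_\xi$ and $G(\xi)=0$.

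Finally, $|\Lambda f_\xi|\le1$. The zeros thus form a closed subset of the unit ball, which is nonempty by Brouwer's theorem. ∎

**Proof of Theorem 1.** In the perturbed game, the function associated with $\xi$ is $f_{\xi+h}$. Its reduced map is therefore $\xi\mapsto G(\xi+h)-h$.

Let $Z$ be the set where $G$ is not differentiable or has a singular Jacobian. The perturbed game is regular exactly when $h\notin G(Z)$. Since $G$ is Lipschitz, Rademacher's theorem and the area formula (Evans and Gariepy, 1992, Chapter 3) give

$$\operatorname{Leb}(G(Z))\le\int_Z|\det\nabla G|=0.\qquad∎$$

**Proof of Lemma 2.** Let $G(\xi)=0$ and $v_\eta:=f_{\xi+\eta}-f_\xi$. The function $\Psi\eta+\mathbb Qv_\eta$ is uniformly $O(|\eta|)$. Dominated convergence therefore gives

$$v_\eta=D(\Psi\eta+\mathbb Qv_\eta)+o(|\eta|)\quad\text{in }L^2.$$

Since $\|D\mathbb Q\|<1$, the map $G$ is differentiable at $\xi$, with Jacobian $J=I-\Lambda(I-D\mathbb Q)^{-1}D\Psi$. If $J\eta=0$, then $v:=(I-D\mathbb Q)^{-1}D\Psi\eta$ satisfies $\eta=\Lambda v$ and $v=D\mathbb Wv$. Thus $v=0$ and $\eta=0$. ∎

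### B.2. Section 3

Since $H_N\le2$, it suffices to prove the bounds of Theorem 2 for small $\varepsilon$. When $\varepsilon\le1$, we have $d\ge1$ and $e^{-3N}\le\delta/4$, so Lemma 3 applies with failure probability at most $\delta/4$. Also, $N^{-1/2}\le\varepsilon$. Replacing $\delta$ by a fixed fraction of itself therefore changes $\varepsilon$ by at most a constant factor.

**Proof of Theorem 2, part 2.** All constants in this proof are absolute. Let $K:=\bar\gamma/(1-\gamma\lambda)$ and $\bar z:=\mathbb W\bar s$. We may assume that $K\varepsilon$ is smaller than a suitable absolute constant.

By Lemmas 3–5, with probability at least $1-\delta$ the conclusion of Lemma 3 holds and

$$\|M\|\le\lambda+C\varepsilon,\qquad\|M\bar s(t)-\bar z(t)\|_N\le C\varepsilon.$$

In particular, $1-\gamma\|M\|\ge(1-\gamma\lambda)/2$. For $s\in\mathcal E_N$, apply (3) with $y=Ms$, $u=(A-M)s$ and $y'=\bar z(t)$. This gives

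$$\|s-\bar s(t)\|_N\le66\bar\gamma/\sqrt d+\gamma\|M\|\,\|s-\bar s(t)\|_N+C\gamma\varepsilon.$$

Rearranging gives $H_N\le C_0K\varepsilon$. ∎

For the other parts, constants may depend on the game. Let $\Xi$ be the closed ball of radius $2$ about the origin of $\mathbb R^{nm}$, and let $\mathcal S_N:=\prod_i\mathtt S(t^i)$. Define

$$\Lambda_Ns:=\Big(\frac{\lambda_k}N\sum_j\psi_k(t^j)s^j\Big)_{k\le m},\qquad F(\xi,s):=b\big(t,\ As+(\Psi(\xi-\Lambda_Ns))(t)\big).$$

Since $\sum_k\lambda_k^2\psi_k^2\le1$, we have $|\Lambda_Ns|\le\|s\|_N$. A profile $s$ is an equilibrium exactly when $s=F(\Lambda_Ns,s)$.

**Lemma 7 (Sampled reduction).** *If $\varepsilon\le c$, then with probability at least $1-\delta$, every $(\xi,s)\in\Xi\times\mathcal S_N$ with $s=F(\xi,s)$ satisfies*

$$\|s-f_\xi(t)\|_N\le C_1\varepsilon,\qquad|\xi-\Lambda_Ns-G(\xi)|\le C_1\varepsilon. \tag{6}$$

*Proof.* Fix $q$ with $\gamma\|\mathbb Q\|<q<1$. Apply Lemmas 4 and 5 to $R=Q/(1+\gamma)$, and Lemma 5 to each $\phi=\lambda_k\psi_k$. If $c$ is small enough, then with probability at least $1-\delta$ the conclusion of Lemma 3 holds and, for all $\xi\in\Xi$,

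$$\gamma\|Q_N\|\le q,\qquad\|Q_Nf_\xi(t)-(\mathbb Qf_\xi)(t)\|_N\le C\varepsilon,\qquad|\Lambda_Nf_\xi(t)-\Lambda f_\xi|\le C\varepsilon.$$

By (4), $Ms=(\Psi\Lambda_Ns)(t)+Q_Ns+v$, where the diagonal correction satisfies $|v^i|\le\gamma/N$. The aggregate in $F(\xi,s)$ is thus

$$(\Psi\xi)(t)+Q_Ns+v+(A-M)s.$$

Comparing it with $(\Psi\xi+\mathbb Qf_\xi)(t)$ by means of (3), we get

$$\|s-f_\xi(t)\|_N\le66\bar\gamma/\sqrt d+\gamma^2/N+q\|s-f_\xi(t)\|_N+C\varepsilon.$$

This proves the first bound. The second follows from

$$\xi-\Lambda_Ns-G(\xi)=\big(\Lambda f_\xi-\Lambda_Nf_\xi(t)\big)+\Lambda_N\big(f_\xi(t)-s\big).\qquad∎$$

**Proof of Theorem 2, part 1.** Work on the event of Lemma 7.

*Every sampled equilibrium is predicted.* Regularity gives

$$|G(\xi)|\ge c\operatorname{dist}(\xi,G^{-1}(0))\quad\text{on }\Xi.$$

Indeed, this holds near each of the finitely many zeros by invertibility of the Jacobian, and elsewhere by compactness. For $s\in\mathcal E_N$, take $\xi=\Lambda_Ns$. By (6), $|G(\xi)|\le C_1\varepsilon$, so some zero $\xi^*$ satisfies $|\xi-\xi^*|\le C\varepsilon$. Then

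$$\|s-f_{\xi^*}(t)\|_N\le C_1\varepsilon+L|\xi-\xi^*|, \tag{7}$$

which is at most $C\varepsilon$.

*Every prediction is realized.* Let $\xi^*$ be a zero, with Jacobian $J$. Choose $r_0\in(0,1]$ such that

$$|\xi-\xi^*-J^{-1}G(\xi)|\le\tfrac12|\xi-\xi^*|\quad\text{whenever }|\xi-\xi^*|\le r_0.$$

We may assume $r:=2\|J^{-1}\|C_1\varepsilon\le r_0$. Let $B\subseteq\Xi$ be the closed ball of radius $r$ about $\xi^*$, and let $\pi$ be the projection onto $B$. The continuous map

$$(\xi,s)\mapsto\Big(\pi\big(\xi-J^{-1}(\xi-\Lambda_Ns)\big),\ F(\xi,s)\Big)$$

sends the compact convex set $B\times\mathcal S_N$ into itself. By Brouwer's theorem it has a fixed point $(\xi,s)$. Since $s=F(\xi,s)$, inequality (6) gives

$$|\xi-J^{-1}(\xi-\Lambda_Ns)-\xi^*|\le r/2+\|J^{-1}\|C_1\varepsilon=r.$$

The projection therefore leaves this point unchanged, which forces $\xi=\Lambda_Ns$. Hence $s\in\mathcal E_N$, and (7) bounds its distance from $f_{\xi^*}(t)$ by $C\varepsilon$. There are finitely many zeros, so one constant serves for all of them. ∎

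**Proof of Theorem 2, part 3 and almost sure convergence.** Suppose $\|g_j-b(\cdot,\mathbb Wg_j)\|_{L^2}\to0$. Then $(g_j)$ is bounded, so $\mathbb Wg_j$ converges along a subsequence by compactness. By (2), $g_j$ converges along that subsequence to an equilibrium. This proves $\omega(r)\to0$.

On the event of Lemma 7, let $s\in\mathcal E_N$ and $\xi=\Lambda_Ns$. By (5) and (6),

$$\|f_\xi-b(\cdot,\mathbb Wf_\xi)\|_{L^2}\le\gamma|G(\xi)|\le C\varepsilon.$$

Some zero $\xi^*$ therefore satisfies $\|f_\xi-f_{\xi^*}\|_{L^2}\le\omega(C\varepsilon)$. It follows that

$$|\xi-\xi^*|=|G(\xi)+\Lambda(f_\xi-f_{\xi^*})|\le C_1\varepsilon+\omega(C\varepsilon),$$

and (7) proves part 3. For the almost sure statements, take $\delta=N^{-2}$ and use the Borel–Cantelli lemma. ∎

**Proof of Corollary 1.** Let $q_N$ equal the $i$-th smallest type on $[\frac{i-1}N,\frac iN)$. Then

$$\|\hat s-\bar s\|_{L^2}\le\|s-\bar s(t)\|_N+\|\bar s\circ q_N-\bar s\|_{L^2}.$$

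The quantity $\nu_N:=\sup_x|q_N(x)-x|$ is the Kolmogorov–Smirnov statistic, so $\Pr[\nu_N>r]\le2e^{-2Nr^2}$ (Massart, 1990).

In the piecewise Lipschitz case, $x$ and $q_N(x)$ lie in the same interval outside a set of measure $2\Omega\nu_N$. The last term above is then at most $C\nu_N+2\sqrt{2\Omega\nu_N}$, which gives the stated bound.

In general, for continuous $g$,

$$\|\bar s\circ q_N-\bar s\|_{L^2}\le\|\bar s(t)-g(t)\|_N+\|g\circ q_N-g\|_{L^2}+\|g-\bar s\|_{L^2}.$$

By Hoeffding's inequality, the tail bound for $\nu_N$ and the Borel–Cantelli lemma, the right side tends almost surely to $2\|g-\bar s\|_{L^2}$. This can be made arbitrarily small. The convergence is uniform over $\mathcal E$, which is compact in $\|\cdot\|_\infty$ by Lemma 1. ∎

### B.3. Section 4

**Proof of Theorem 3.** Take $\mathtt S=[0,1]$ and $U=-\frac12s^2+s(\theta+z)$. The communities are $[0,\frac12)$, where $\theta=1$, and $[\frac12,1]$, where $\theta=0$. Let $W=\frac12$ between communities and $W=0$ within them. Then $\gamma=1$ and $\lambda=\frac14$.

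The first community always plays $1$. The second plays $\frac14$ in the graphon game, and $\min\{1,\deg(i)/d\}$ in the sampled game.

Let $p$ be the fraction of agents in the first community. For large $N$ and $0\le r\le\frac18$,

$$\Pr\big[\tfrac14\le p\le\tfrac12-r\big]\ge c_1e^{-C_2Nr^2}.$$

This follows by applying Stirling's formula to the $\lfloor\sqrt N\rfloor$ largest admissible values of $pN$. Choose

$$r:=\min\Big\{\tfrac18,\sqrt{\log(1/\delta)/(2C_2N)}\Big\}.$$

The event then has probability at least $c_1\sqrt\delta$. For small $\delta$ and large $N$, we also have $r\ge N^{-1/2}$. Condition on types in this event.

The degrees in the second community are independent $\operatorname{Bin}(pN,\kappa/2)$ variables. Their mean is at most $d(\frac14-\frac r2)$ and their variance is at least $d/16$. Call such an agent *low* if

$$s^i\le\tfrac14-\eta,\qquad\eta:=\tfrac18\big(r+\min\{1,d^{-1/2}\}\big).$$

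If $d$ exceeds a large absolute constant $d_0$, the Berry–Esseen theorem shows that a degree falls at least one standard deviation below its mean with probability at least $\frac1{10}$. If $d\le d_0$, the degree is zero with probability at least $e^{-d_0}$. In both cases each agent is low with probability at least an absolute constant $c_2>0$.

For large $N$, Chebyshev's inequality gives the following with conditional probability at least $\frac12$. A fraction at least $c_2/2$ of the second community is low, and the same holds among its first $\lfloor rN\rfloor$ members in the order of types.

The first property gives $H_N\ge c\eta$, and also $\hat H_N\ge c\eta$ because $\bar s\ge\frac14$. The first $\lfloor rN\rfloor$ members occupy grid cells inside $[0,\frac12)$, where $\bar s=1$. The second property therefore gives $\hat H_N\ge c\sqrt r$. Finally, $c_1\sqrt\delta/2>\delta$ for small $\delta$. ∎

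**Proof of Theorem 4.** Put

$$\bar z:=\mathbb W\bar s,\qquad\zeta:=(A-M)\bar s(t),\qquad w^i:=D(t^i)\zeta^i,\qquad\tilde s:=b(t,\bar z(t)+\zeta).$$

Given the types, $\zeta^i$ is a sum of independent centered vectors, with $\mathbb E[|\zeta^i|^2\mid t]\le1/d$ and $\mathbb E[|\zeta^i|^4\mid t]\le C/d^2$.

*Step 1: the size of $w$.* By the law of large numbers for U-statistics and $\kappa\to0$,

$$\mathbb E[d\|w\|_N^2\mid t]=\frac1{N^2}\sum_{i\ne j}W(t^i,t^j)\big(1-\kappa W(t^i,t^j)\big)|D(t^i)\bar s(t^j)|^2\to\sigma^2$$

in probability. For $i\ne j$, the vectors $w^i,w^j$ share only the variable $X_{ij}$. Conditioning on it shows that

$$\operatorname{Cov}(|w^i|^2,|w^j|^2\mid t)\le(\gamma/d)^4\operatorname{Var}(X_{ij}^2\mid t)\le C\kappa/d^4.$$

The conditional variance of $d\|w\|_N^2$ is thus $O(1/N+\kappa/d^2)$, and $d\|w\|_N^2\to\sigma^2$ in probability.

Each $(Mw)^i$ is a linear combination of the $X_{jl}$, $j<l$, with coefficients of norm at most $2\gamma/(Nd)$. Hence $\mathbb E\|Mw\|_N^2\le C\kappa/d^2=o(1/d)$.

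*Step 2: linearization.* Let

$$\eta_r(x):=\sup_{0<|y|\le r}\frac{|b(x,\bar z(x)+y)-\bar s(x)-D(x)y|}{|y|}\le2\gamma.$$

Splitting according to whether $|\zeta^i|\le r$ gives

$$d\,\mathbb E\|\tilde s-\bar s(t)-w\|_N^2\le\int\eta_r^2+\frac C{r^2d}.$$

Let $N\to\infty$ and then $r\to0$. By dominated convergence, $\|\tilde s-\bar s(t)-w\|_N=o_P(d^{-1/2})$.

*Step 3: comparison with equilibria.* The following estimates are uniform over $s\in\mathcal E_N$. Put $u:=s-\bar s(t)$, so that $\|u\|_N=O_P(d^{-1/2})$ by Theorem 2. Apply Lemma 6 with $\Delta_0=8d$. The rows of $P$ and $P'$ agree outside $T$, so w.h.p.

$$[(A-M)u]_N\le C\|u\|_N/\sqrt d+\sqrt{|T|/N}=o_P(d^{-1/2}).$$

Now write

$$As-\bar z(t)-\zeta=(A-M)u+M(s-\tilde s)+M(\tilde s-\bar s(t))+(M\bar s(t)-\bar z(t)).$$

The third term is $o_P(d^{-1/2})$ by Steps 1 and 2. The fourth is $O_P(N^{-1/2})=o_P(d^{-1/2})$ by Lemma 5. By Lemma 4, w.h.p. $\gamma\|M\|\le(1+\gamma\lambda)/2<1$. Inequality (3) now gives $\|s-\tilde s\|_N=o_P(d^{-1/2})$. Thus $\|u-w\|_N=o_P(d^{-1/2})$, and Step 1 completes the proof. ∎

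### B.4. Section 5

**Proof of Theorem 5, part 1.** Choose $\beta$ with $\gamma<\beta<\liminf d/d_N^*$. We claim that

$$\|A\|\le\max\{\lambda,1/\beta\}+o_P(1). \tag{8}$$

Given (8), w.h.p. $\gamma\|A\|\le q$ for a fixed $q<1$. The sampled game is then a contraction, and its unique equilibrium satisfies

$$\|s-\bar s(t)\|_N\le\frac\gamma{1-q}\|A\bar s(t)-(\mathbb W\bar s)(t)\|_N.$$

Given $t^i$, the entry $(A\bar s(t))^i$ is a sum of $N-1$ independent terms. Each has mean $\mathbb W\bar s(t^i)/N$ and second moment at most $\kappa\|\bar s\|_\infty^2/d^2$. The norm on the right thus has second moment at most $\|\bar s\|_\infty^2(1/d+1/N^2)$, as required.

It remains to prove (8). By Lemma 4, $\|M\|\le\lambda+o_P(1)$. Passing to subsequences, we treat two ranges of $d$.

If $d>(\log N)^{3/5}$, take $\Delta_0=8(d+\log N)$. W.h.p. no agent is heavy, and Lemma 6 gives $\|A-M\|=o_P(1)$.

Now suppose $d\le(\log N)^{3/5}$. Take $\Delta_0=(\log N)^{3/4}$ and $k=\lceil(\log N)^{1/4}\rceil$. The following three properties hold w.h.p.

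(a) *Every degree is at most $d^2/\beta^2$.* The failure probability is at most $N(e\beta^2/d)^{d^2/\beta^2}$. This tends to zero, because $d^2/\beta^2\ge(1+\eta)(d_N^*)^2$ for some $\eta>0$, and $\log d\ge(\frac12-o(1))\log\log N$.

(b) *No two agents have three common neighbors.* The expected number of such configurations is at most $N^5\kappa^6=d^6/N$.

(c) *Fewer than $k$ heavy agents lie within distance two of any agent.* Otherwise the network contains a tree on $j\le2k+1$ vertices, $k$ of which are heavy. At least $k\Delta_0/2-2k\ge k\Delta_0/4$ further links meet this tree. Given the types and the presence of the tree, these links are independent, and their expected number is at most $3kd$. Cayley's formula bounds the expected number of trees on $j$ vertices by $N(ed)^j$. The failure probability is therefore at most

$$\sum_{j\le2k+1}N(ed)^j\Big(\frac{12ed}{\Delta_0}\Big)^{k\Delta_0/4}.$$

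This tends to zero, since $(ed)^{2k+1}=N^{o(1)}$, $k\Delta_0\ge\log N$ and $d/\Delta_0\to0$.

Let $P'':=P-P'$. By (c), its block on the heavy agents has norm at most $k$. Let $Y$ be its block with heavy rows and the remaining columns. By (a)–(c), the row sums of $YY^\top$ are at most $d^2/\beta^2+2k$. Consequently,

$$\|P''\|\le k+\sqrt{d^2/\beta^2+2k}=d/\beta+o(d).$$

Obtain $M^\circ$ from $M$ by setting the rows and columns in $T$ to zero. Then $\|M-M^\circ\|_F\le\sqrt{2|T|/N}=o_P(1)$. Since $\sqrt{\Delta_0}=o(d)$, Lemma 6 gives

$$\|A-(M^\circ+P''/d)\|=o_P(1).$$

The matrices $M^\circ$ and $P''$ are supported on $T^c\times T^c$ and $T\times T$, respectively. Hence $\|M^\circ+P''/d\|\le\max\{\|M\|,\|P''\|/d\}$, which proves (8). ∎

**Proof of Theorem 5, part 2.** An equilibrium is nonnegative and satisfies $s^i=1+\gamma(As)^i$. If agent $i$ has at least $k:=\lceil d^2/\gamma^2\rceil$ neighbors, then each of them plays at least $\gamma s^i/d$. This gives

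$$s^i\ge1+k\gamma^2s^i/d^2\ge1+s^i,$$

a contradiction. It suffices to show that such an agent exists w.h.p.

Split the agents into two groups of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$. For large $N$, each agent in the first group has exactly $k$ neighbors in the second with probability at least

$$\Big(\frac{pd}{3k}\Big)^ke^{-d}\ge(Cd)^{-k}e^{-d}.$$

For some $\eta>0$ we have $k\le(1-2\eta)(d_N^*)^2$, while $\log(Cd)\le(\frac12+o(1))\log\log N$ and $d=o(\log N)$. The probability is therefore at least $N^{-1+\eta}$. These events are independent across the first group, so w.h.p. one of them occurs. ∎
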